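\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\gd}{\operatorname{grad}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Ric}{\operatorname{Ric}}

\begin{document}

\title[Breakdown for the primitive equations with a free surface]{Finite-time breakdown for the viscous primitive equations with a free surface}
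\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Under a rigid lid, the viscous primitive equations have global smooth solutions for data of any size. We show that this fails when the upper boundary is a free surface. On the rotating flat torus, for every depth and every strength of gravity, we construct smooth data with a flat initial surface whose unique classical solution has a finite lifespan. No external force is applied. On every closed surface, we prove that smooth data with arbitrarily short lifespan are dense in the energy space, and that a generic datum of finite energy admits no weak solution on any time interval.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

On large scales the ocean is close to hydrostatic balance, and its motion is described by the \emph{primitive equations}. These equations can be closed at the sea surface in two ways. Under the \emph{rigid lid} approximation the surface is held fixed, and the pressure on it becomes a Lagrange multiplier. With a \emph{free surface} the top of the ocean moves with the water, and the pressure at a point is the weight of the column above it. Only the second model contains tides, surges and surface gravity waves.

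The central fact of the mathematical theory is that the viscous equations with a rigid lid are globally well-posed for large data. This paper asks whether global regularity comes from the hydrostatic approximation alone, or whether it also needs the lid. We show that it needs the lid.

Let $(\Sigma,g)$ be a smooth, closed, oriented Riemannian surface, for instance a closed hypersurface of $\bR^3$ or the flat torus $\bT^2=(\bR/2\pi\mathbb Z)^2$. Given $h>0$, the fluid occupies the region
$$
\Omega(t)=\{(x,r)\in\Sigma\times\bR:\ -h<r<\eta(t,x)\}
$$
in the product manifold $\sN=\Sigma\times\bR$. Its bottom is $\Sigma_b=\{r=-h\}$ and its free surface is $\Gamma(t)=\{r=\eta(t,x)\}$. We consider the system
\begin{equation}\label{PE}
\left\{\begin{aligned}
\partial_tv+\nabla_vv+w\partial_rv-(\Delta_\sN+\Ric)v+fv^\perp+\gamma\gd\eta&=0&&\text{in }\Omega(t),\\
w(\cdot,r)+\int_{-h}^r\dv v(\cdot,\xi)\,d\xi&=0&&\text{in }\Omega(t),\\
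v&=0&&\text{on }\Sigma_b,\\
\partial_rv-\nabla_{\gd\eta}v&=0&&\text{on }\Gamma(t),\\
\partial_t\eta+\la v,\gd\eta\ra-w&=0&&\text{on }\Gamma(t),\\
(\eta,v)(0)&=(\eta_0,v_0).
\end{aligned}\right.
\end{equation}
Here $v(t,x,r)\in T_x\Sigma$ is the horizontal velocity and $w$ is the vertical velocity. The operators $\nabla$, $\gd$, $\dv$ and the Ricci tensor $\Ric$ are those of $\Sigma$, and $\Delta_\sN=\Delta_\Sigma+\partial_r^2$ is the connection Laplacian. The constant $\gamma>0$ is gravity, $f\in C^\infty(\Sigma)$ is the Coriolis parameter, and $v^\perp$ is $v$ rotated by $\pi/2$. Condition $\eqref{PE}_4$ says that the normal derivative of $v$ vanishes on $\Gamma(t)$, so that no viscous stress acts there. Arbitrary positive horizontal and vertical viscosities reduce to \eqref{PE} by rescaling.

Fix $\alpha\in(0,1)$. We call $(\eta_0,v_0)$ \emph{admissible} if $\eta_0>-h$, if $\eta_0$, $v_0$ and the trace of $w(0)$ on $\Gamma(0)$ are of class $C^{2+\alpha}$, and if the compatibility conditions
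\begin{equation}\label{compat}
v_0=0\ \text{ and }\ \Delta_\sN v_0=\gamma\gd\eta_0\ \text{ on }\Sigma_b,\qquad
\partial_rv_0=\nabla_{\gd\eta_0}v_0\ \text{ on }\Gamma(0)
\end{equation}
hold. A \emph{classical solution} on $[0,T]$ is a solution with $\eta>-h$ for which $\eta$ and $v$ belong to the parabolic H\"older class $\cC^{2+\alpha}$ up to the boundary. By Proposition~\ref{prop:local}, every admissible datum has a unique classical solution on a maximal interval $[0,T_+)$.

Our main result is that a flat sea can break down in finite time.

\begin{theorem}[Breakdown from a flat surface]\label{thm:flat}
Let $\Sigma=\bT^2$, let $f\ne0$ be constant, and let $h,\gamma,T>0$. There is $v_0\in C^\infty(\bT^2\times[-h,0];\bR^2)$ such that $(0,v_0)$ is admissible and the classical solution of \eqref{PE} with this datum satisfies $T_+<T$.
\end{theorem}
\begin{proof}
This follows from Proposition~\ref{prop:local} and Theorem~\ref{thm:break}.
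\end{proof}

If the initial surface may be perturbed as well, then breakdown occurs on every $\Sigma$, with or without rotation, and weak solutions cease to exist too. Extend $v_0$ by zero outside $\Omega(0)$. The \emph{energy space} is
$$
\cE=\{(\eta_0,v_0)\in L_2(\Sigma)\times L_2(\sN;T\Sigma):\ \eta_0\ge-h,\ v_0=0\text{ a.e.\ outside }\Omega(0)\}.
$$
It is a closed subset of a Hilbert space, hence a complete metric space. Let $\cS_T\subset\cE$ be the set of data that admit a weak solution on $[0,T]$ satisfying the energy inequality, see Definition~\ref{def:weak}.

\begin{theorem}[Generic non-existence]\label{thm:weak}
For all $\Sigma,f,h,\gamma$ and every $T>0$, the set $\cS_T$ is nowhere dense in $\cE$. In particular, the data that have no weak solution on any time interval form a residual subset of $\cE$.
\end{theorem}

\begin{corollary}\label{cor:dense}
For all $\Sigma,f,h,\gamma$ and every $T>0$, the smooth admissible data with $T_+\le T$ are dense in $\cE$.
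\end{corollary}

Both statements are proved in Section~\ref{S:weak}.

\begin{remark}\label{rem:scope}
In both theorems the obstruction is an overhang: the equations force water to a position with no water underneath it. By Proposition~\ref{prop:local}(b), a H\"older norm of the solution diverges at $T_+$ or the depth degenerates. We do not determine the asymptotics at $T_+$. The proof of Theorem~\ref{thm:flat} uses both rotation and a translation symmetry, and we leave open whether a flat surface can break down without them. Models in which the viscosity acts along surface-following coordinate levels are different equations and are not covered.
\end{remark}

The analysis of the primitive equations of the ocean goes back to Lions, Temam and Wang \cite{LTW92}, who constructed global weak solutions under a rigid lid for all data of finite energy. Global strong well-posedness for large data is due to Cao and Titi \cite{CaTi07}; see also Kobelkov \cite{Kob07}, Kukavica and Ziane \cite{KuZi07}, and Hieber and Kashiwabara \cite{HiKa16}. Hieber, Shao, Simonett and Wilke \cite{HSSW26} obtained global smooth solutions over every closed hypersurface of $\bR^3$. Their paper is our starting point, and \eqref{PE} is their system with the lid removed and rotation added. For rough data, Liao and Tan \cite{LiTa26} and Li, Liu, Titi and Wang \cite{LLTW26} have shown that weak solutions under a rigid lid need not be unique.

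Much less is known with a free surface. Free boundary problems for the primitive equations were formulated in \cite{LTW94}. Honda and Tani \cite{HoTa12} proved small-time existence for an ocean model with a free surface. Li and Liang \cite{LiLi22} proved global existence and decay near the state of rest over a flat bottom. To our knowledge, the global problem for large data was open. The results above show that neither the regularity theorems of \cite{CaTi07,HSSW26} nor the existence theorem of \cite{LTW92} extends to \eqref{PE}.

For non-hydrostatic fluids, overturning water waves were constructed in \cite{CCFGL12}, and splash singularities for the Navier--Stokes equations in \cite{CCFGG19,CoSh19}. These works start close to the singular configuration and use a local existence theory that remains valid across it. No such theory is available for \eqref{PE}, since the force $\gamma\gd\eta$ becomes infinite in an entire water column when the tangent becomes vertical. We argue by contradiction instead.

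The proof of Theorem~\ref{thm:flat} has two stages. First, a deep flow with short horizontal wavelength lifts the flat surface into steep ridges and then dies out. (The large vertical velocity of such flows is also the driving effect in \cite{LiTa26,LLTW26}.) We follow this stage by Schauder estimates, although the slope tends to infinity with the wave number. Second, the Coriolis force deflects a surface current that runs along the ridges, and so pushes their crests over the neighbouring troughs. The surface could remain a graph only if the crests sank. By $\eqref{PE}_2$, sinking requires horizontal strain, and the energy available is too small to produce it.

The paper is organized as follows. Section~\ref{S:omega} derives a heat equation for the vertical velocity of the free surface. It is used in Section~\ref{S:local} to prove local well-posedness. Section~\ref{S:weak} treats weak solutions, and Section~\ref{S:flat} contains the proof of breakdown from a flat surface. The linear results that we use are stated in Appendix~\ref{S:app}.

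\medskip\noindent
\textbf{Notation:}
For a function $\varphi$ on the fluid region, $\varphi_s(t,x)=\varphi(t,x,\eta(t,x))$ is its trace on the free surface. We write $\nabla^\sN=(\nabla,\partial_r)$, and $\Delta_B$ is the Laplace--Beltrami operator of $\Sigma$. Spatial H\"older spaces are denoted by $C^{k+\alpha}$. The parabolic H\"older spaces of \cite{LSU68} are denoted by $\cC^{k+\alpha}$, with norms $\|\cdot\|_{k+\alpha}$ taken over the closure of the space-time domain of the function. Volume elements are omitted from integrals.

\section{The vertical velocity of the free surface}\label{S:omega}

For a classical solution the field $(v,w)$ is divergence free and carries $\Omega(t)$ along. Hence
\begin{equation}\label{transport}
\frac{d}{dt}\int_{\Omega(t)}\varphi=\int_{\Omega(t)}(\partial_t+\nabla_v+w\partial_r)\varphi
\end{equation}
for every $C^1$ function $\varphi$.

By $\eqref{PE}_2$, the trace $w_s$ appears to have one derivative less than $v$. The next lemma recovers this derivative. It shows that $w_s$ plays the part of the effective viscous flux in compressible flow, cf.\ \cite{Hof95}. Put $Q=\int_{-h}^\eta v\,dr$ and
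\begin{equation}\label{G}
\begin{split}
\cG(v,\eta)&=(\partial_t-\Delta_B)\la v_s,\gd\eta\ra+\dv\big[\nabla_{\gd\eta}v_s+(\Delta_B\eta)v_s\big]\\
&\quad+\dv\Big[\dv\int_{-h}^\eta v\otimes v\,dr+\gamma(\eta+h)\gd\eta+fQ^\perp-2\Ric Q+\partial_rv|_{\Sigma_b}\Big].
\end{split}
\end{equation}
The third derivatives of $\eta$ in the first line cancel, because $\Delta_\Sigma\gd\eta=\gd\Delta_B\eta+\Ric\gd\eta$. Thus $\cG$ involves only $\partial_tv_s$, $\partial_t\gd\eta$, and spatial derivatives of $v$ and $\eta$ of order at most two.

\begin{lemma}\label{lem:omega}
Let $v,\eta\in\cC^{2+\alpha}$ satisfy $\eqref{PE}_1$--$\eqref{PE}_4$, and put $e=\partial_t\eta+\la v_s,\gd\eta\ra-w_s$. Then, in the sense of distributions,
$$
(\partial_t-\Delta_B)w_s=\cG(v,\eta)-\dv(ev_s).
$$
\end{lemma}
\begin{proof}
By Leibniz' rule and $\partial_rw=-\dv v$,
$$
\int_{-h}^\eta(\partial_tv+\nabla_vv+w\partial_rv)\,dr=\partial_tQ+\dv\int_{-h}^\eta v\otimes v\,dr-ev_s.
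$$
Since $\int_{-h}^\eta\nabla v\,dr=\nabla Q-v_s\otimes d\eta$, the boundary condition $\eqref{PE}_4$ gives
$$
\int_{-h}^\eta\Delta_\sN v\,dr=\Delta_\Sigma Q-\nabla_{\gd\eta}v_s-(\Delta_B\eta)v_s-\partial_rv|_{\Sigma_b}.
$$
Insert both formulas into the vertical integral of $\eqref{PE}_1$ and take the divergence. The assertion follows from $\dv\Delta_\Sigma Q=\Delta_B\dv Q+\dv(\Ric Q)$ and $w_s=\la v_s,\gd\eta\ra-\dv Q$.
\end{proof}

\begin{corollary}\label{cor:omega}
A classical solution with admissible datum satisfies $\partial_t\gd\eta\in\cC^\alpha$, $w_s\in\cC^{2+\alpha}$ and $(\partial_t-\Delta_B)w_s=\cG(v,\eta)$.
\end{corollary}
\begin{proof}
We have $e=0$, so $\partial_t\gd\eta=\gd(w_s-\la v_s,\gd\eta\ra)\in\cC^\alpha$. Hence $\cG\in\cC^\alpha$. Now apply Proposition~\ref{prop:global-Schauder} on $\Sigma$.
\end{proof}

\section{Local well-posedness}\label{S:local}

We use coordinates that follow the horizontal motion of the surface particles. Horizontal Lagrangian coordinates were used for the compressible primitive equations in \cite{HIRZ25}.

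\begin{proposition}\label{prop:local}
Let $(\eta_0,v_0)$ be admissible.
\begin{itemize}
\item[(a)] Problem \eqref{PE} has a unique classical solution on a maximal interval $[0,T_+)$, with $T_+>0$.
\item[(b)] If $T_+<\infty$, then as $t\uparrow T_+$,
$$
\|\eta(t)\|_{C^{2+\alpha}}+\|v(t)\|_{C^{2+\alpha}}+\|w_s(t)\|_{C^{2+\alpha}}+\|(\eta(t)+h)^{-1}\|_\infty\to\infty .
$$
\end{itemize}
\end{proposition}

\begin{proof}
{\bf Step 1:} An enlarged system. We introduce a new unknown $\omega$ and replace $\eqref{PE}_5$ by
\begin{equation}\label{enlarged}
\partial_t\eta+\la v_s,\gd\eta\ra=\omega,\qquad(\partial_t-\Delta_B)\omega=\cG(v,\eta),\qquad\omega(0)=w_s(0).
\end{equation}
By Corollary~\ref{cor:omega}, a classical solution solves the enlarged system with $\omega=w_s\in\cC^{2+\alpha}$. Conversely, let $(v,\eta,\omega)\in\cC^{2+\alpha}$ solve the enlarged system. By Lemma~\ref{lem:omega}, the function $e=\omega-w_s$ satisfies $(\partial_t-\Delta_B)e=\dv(ev_s)$ and $e(0)=0$. The $L_2$ energy estimate gives $e=0$. The two problems are therefore equivalent.

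\medskip\noindent
{\bf Step 2:} Transformation to a fixed domain. Let $X(t,\xi)=\exp_\xi Y(t,\xi)$ be the flow of $v_s$ on $\Sigma$, and write $\eta(t,X(t,\xi))=\eta_0(\xi)+Z(t,\xi)$. For small $t$,
$$
\Theta(t,\xi,\rho)=\Big(X(t,\xi),\ \rho+\frac{\rho+h}{\eta_0(\xi)+h}\,Z(t,\xi)\Big)
$$
is a diffeomorphism of $\Omega(0)$ onto $\Omega(t)$ that maps vertical segments to vertical segments. Put $\hat\omega=\omega\circ X$. Let $\hat v$ be the parallel translate of $v\circ\Theta$ along the short geodesic from $X(t,\xi)$ to $\xi$. Then
\begin{equation}\label{YZ}
\partial_tY=A(\xi,Y)\,\hat v(t,\xi,\eta_0(\xi)),\qquad\partial_tZ=\hat\omega,\qquad(Y,Z)(0)=0,
\end{equation}
where $A$ is smooth near $Y=0$. Through \eqref{YZ}, the pair $(\hat v,\hat\omega)$ determines $(v,\eta,\omega)$. Since $\Theta(0)$ is the identity, the enlarged system becomes
\begin{equation}\label{fixed}
\begin{aligned}
(\partial_t-\Delta_\sN)\hat v&=G_1&&\text{in }\Omega(0),&\qquad\hat v&=0&&\text{on }\Sigma_b,\\
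\partial_\rho\hat v-\nabla_{\gd\eta_0}\hat v&=G_2&&\text{on }\Gamma(0),&(\partial_t-\Delta_B)\hat\omega&=G_3&&\text{on }\Sigma.
\end{aligned}
\end{equation}
Let $J_k$ denote $(Y,Z)$ together with its spatial derivatives up to order $k$. In $\cG$ we replace $\partial_t\gd\eta$ by $\gd(\omega-\la v_s,\gd\eta\ra)$. The chain rule then gives
\begin{align*}
G_1&=a_1(J_1)(\nabla^\sN)^2\hat v+R_1(J_2,\hat\omega,\hat v,\nabla^\sN\hat v),\\
G_2&=a_2(J_1)(\hat v,\nabla^\sN\hat v),\\
G_3&=a_3(J_1)\nabla^2\hat\omega+R_3\big(J_2,\hat\omega,\nabla\hat\omega,\hat v,\nabla^\sN\hat v,(\nabla^\sN)^2\hat v,\partial_t\hat v\big).
\end{align*}
The linear maps $a_j(J_1)$ depend smoothly on $J_1$ and vanish at $J_1=0$. The terms $R_j$ are formed from their arguments by smooth pointwise operations, traces and vertical integrals. All of them also depend on the point and on derivatives of $\eta_0$, up to order one in $a_j$ and up to order two in $R_j$.

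\medskip\noindent
{\bf Step 3:} Contraction. Let $T\le1$ and $\kappa=(1-\alpha)/2$. Consider the complete set of pairs $(\hat v,\hat\omega)$ with the prescribed initial values, with $\hat v=0$ on $\Sigma_b$, and with $\|\hat v\|_{2+\alpha}\le M_1$ and $\|\hat\omega\|_{2+\alpha}\le M_2$. Two facts provide smallness.

First, by \eqref{YZ}, the pair $(Y,Z)$ is Lipschitz in $t$ with values in $C^{2+\alpha}(\Sigma)$ and vanishes at $t=0$. Thus $\|J_2\|_\alpha+\|J_1\|_{1+\alpha}\le C_MT^\kappa$, where $C_M$ depends on $M_1,M_2$ and the data. In these norms $J_1,J_2$ depend on $(\hat v,\hat\omega)$ with Lipschitz constant $C_MT^\kappa$. Second, if $\varphi(0)=0$, then $\|\varphi\|_\alpha+\|\nabla^\sN\varphi\|_\alpha\le CT^\kappa\|\varphi\|_{2+\alpha}$.

Writing $\delta$ for the difference corresponding to two pairs, we obtain
\begin{align*}
\|G_1\|_\alpha+\|G_2\|_{1+\alpha}&\le C_0+C_MT^\kappa,\\
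\|G_3\|_\alpha&\le C(M_1)+C_MT^\kappa,\\
\|\delta G_1\|_\alpha+\|\delta G_2\|_{1+\alpha}&\le C_MT^\kappa\big(\|\delta\hat v\|_{2+\alpha}+\|\delta\hat\omega\|_{2+\alpha}\big),\\
\|\delta G_3\|_\alpha&\le C_M\big(\|\delta\hat v\|_{2+\alpha}+T^\kappa\|\delta\hat\omega\|_{2+\alpha}\big),
\end{align*}
where $C_0$ depends only on the data. At $t=0$ we have $G_2=0$, and $G_1=-\gamma\gd\eta_0$ on $\Sigma_b$. By \eqref{compat}, Proposition~\ref{prop:global-Schauder} applies to \eqref{fixed} with given right-hand sides. Choose $M_1$ large, then $M_2$ large, then $T$ small. The solution map preserves the set above and is a contraction for the norm $\|\hat v\|_{2+\alpha}+T^{\kappa/2}\|\hat\omega\|_{2+\alpha}$. This proves local existence.

The difference estimates hold for arbitrary $M_1,M_2$, so two classical solutions with the same datum agree for a short time. By Corollary~\ref{cor:omega}, the state at each later time is again admissible. This gives (a). The time $T$ depends only on an upper bound for the quantity in (b) at $t=0$, which gives (b).
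\end{proof}

\section{Non-existence of weak solutions}\label{S:weak}

\begin{definition}\label{def:weak}
Let $(\eta_0,v_0)\in\cE$. A \emph{weak solution} on $[0,T]$ is a measurable pair $(\eta,v)$ with the following properties. For a.e.\ $t$ we have $\eta(t)\ge-h$, the set $\Omega(t)$ is open, and $v(t)\in H^1_2(\Omega(t))$. The energy $E(t)=\frac12\int_{\Omega(t)}|v|^2+\frac\gamma2\int_\Sigma\eta^2$ is essentially bounded. With $w$ given by $\eqref{PE}_2$ and $D_t=\partial_t+\nabla_v+w\partial_r$, for a.e.\ $t$ we have
\begin{align}
\Big[\int_{\Omega}\varphi\Big]_0^t&=\int_0^t\!\!\int_{\Omega}D_t\varphi,\label{W1}\\
\Big[\int_{\Omega}\la v,\Phi\ra\Big]_0^t&=\int_0^t\!\!\int_{\Omega}\Big(\la v,D_t\Phi\ra-\la\nabla^\sN v,\nabla^\sN\Phi\ra\notag\\
&\hspace{2cm}+\la\Ric v-fv^\perp,\Phi\ra+\gamma(\eta-r)\dv\Phi\Big),\label{W2}\\
E(t)&\le E(0)-\int_0^t\!\!\int_{\Omega}\big(|\nabla^\sN v|^2-\la\Ric v,v\ra\big).\label{W3}
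\end{align}
Here $\varphi$ and $\Phi$ range over the smooth functions and horizontal vector fields with compact support in $[0,T]\times\Sigma\times[-h,\infty)$, with $\Phi=0$ on $\Sigma_b$. Values at time $0$ are computed from $(\eta_0,v_0)$.
\end{definition}

Classical solutions are weak solutions, with equality in \eqref{W3}. This follows from \eqref{transport}, integration by parts and $\partial_t\eta=-\dv Q$. We do not impose $\eqref{PE}_3$ on weak solutions, which only strengthens Theorem~\ref{thm:weak}.

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
{\bf Step 1:} The data. Pairs $(\eta_*,V)$ with $\eta_*>-h$ smooth and $V\in C_c^\infty(\Sigma\times(-h,\infty);T\Sigma)$ are dense in $\cE$. Here and below $V$ is restricted to the fluid region. Fix a point of $\Sigma$ and coordinates $(x_1,x_2)$ near it. After an arbitrarily small change in $\cE$, there are a coordinate disc $B$ and numbers $r_*>-h$ and $c_0\in(0,r_*+h)$ such that
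$$
\eta_*=r_*\ \text{ on }B,\qquad V=\rho\,\partial_1\ \text{ on }B\times\{|\rho|<c_0\},\qquad\text{where }\rho=r-r_*.
$$
Let $\chi\in C_c^\infty(B;[0,1])$ equal $1$ on a disc $B'$. For $0<c<c_0$ put
$$
\eta^n=\eta_*+c\,\chi\cos(nx_1),
$$
and let $\Omega^n$ be the corresponding region. As $c\to0$, we have $(\eta^n,V)\to(\eta_*,V)$ in $\cE$, uniformly in $n$. It suffices to show, for fixed $c$, that $(\eta^n,V)$ lies outside the closure of $\cS_T$ for some $n$.

Suppose not. Then for each $n$ there is a weak solution $(\eta,v)$ on $[0,T]$ whose datum is within distance $1/n$ of $(\eta^n,V)$. We suppress its dependence on $n$. By \eqref{W3} and Gronwall's inequality, the energy and $\int_0^T\int_\Omega|\nabla^\sN v|^2$ are bounded uniformly in $n$. By $\eqref{PE}_2$, so is the space-time $L_2$ norm of $w$ on every bounded range of $r$. Choose times $t_n$ at which \eqref{W1} holds, with $nt_n\to2\pi/c$.

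\medskip\noindent
{\bf Step 2:} The velocity is frozen up to time $t_n$. For time-independent test functions, the right-hand sides of \eqref{W1} and \eqref{W2} are $O(t^{1/2})$. Hence $\int_{\Omega(t)}|V|^2$ and $\int_{\Omega(t)}\la v,V\ra$ differ from their initial values by $o(1)$, uniformly for a.e.\ $t\le t_n$.

Next take $\varphi=\varphi(r)$ with $\varphi(r)\le r$ everywhere and $\varphi(r)=r$ for $r\le\|\eta_*\|_\infty+c_0$. Then
$$
\frac12\int_\Sigma(\eta(t)^2-h^2)=\int_{\Omega(t)}r\ \ge\int_{\Omega(t)}\varphi=\int_{\Omega^n}r+o(1)=\frac12\int_\Sigma(\eta(0)^2-h^2)+o(1).
$$
By \eqref{W3}, the kinetic energy therefore increases by at most $o(1)$. Expanding the square, we conclude that
\begin{equation}\label{frozen}
\operatorname*{ess\,sup}_{t\le t_n}\int_{\Omega(t)}|v-V|^2\to0.
\end{equation}

\noindent
{\bf Step 3:} An overhang forms. Fix $0\le\psi\in C_c^\infty(B')$ with $\int_\Sigma\psi=1$. For $\vartheta\in C_c^\infty((-c,c))$, use in \eqref{W1} the function
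$$
\varphi=\psi(x)\,\vartheta(\rho)\,\big[1-\cos\big(nx_1+n(t_n-t)\rho\big)\big].
$$
The operator $\partial_t+\rho\,\partial_1$ annihilates the phase. Hence $|D_t\varphi|\le C(1+n|v-V|+|w|)$ for $t\le t_n$. By \eqref{frozen} and $t_n=O(1/n)$, the right-hand side of \eqref{W1} at $t=t_n$ tends to zero. Set
$$
A_n(\rho)=\int_{\{x:\ \eta(t_n,x)>r_*+\rho\}}\psi(x)\,(1-\cos nx_1).
$$
We have shown that $\int\vartheta A_n\,d\rho=\int_{\Omega^n}\varphi(0)+o(1)$. Averaging over the fast variable $y=nx_1$, we see that $A_n$ converges in distributions on $(-c,c)$ to the continuous function
$$
A(\rho)=\frac1{2\pi}\int_{\{y\in\bT:\ c\cos y>\rho\}}\Big[1-\cos\Big(y+\frac{2\pi\rho}{c}\Big)\Big]dy.
$$
Each $A_n$ is nonincreasing, so $A$ is nonincreasing. However,
$$
\pi A(0)=\frac\pi2-1<\frac\pi3+\frac{\sqrt3}2=\pi A(c/2).
$$
This contradiction shows that $\cS_T$ is nowhere dense. Consequently $\bigcup_{k\ge1}\cS_{1/k}$ is meagre.
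\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dense}]
Smooth admissible data are dense in $\cE$. Indeed, given a smooth pair $(\eta_*,V)$ as above, cut $V$ off near the free surface, and add $\frac\gamma2(r+h)^2\gd\eta_*$ multiplied by a cut-off to a thin layer at the bottom. The complement of the closure of $\cS_T$ is open and dense, and every admissible datum in it has $T_+\le T$.
\end{proof}

\section{Breakdown from a flat surface}\label{S:flat}

In this section $\Sigma=\bT^2$, the parameter $f\ne0$ is constant, and $v^\perp=(-v_2,v_1)$. Let $n$ be a large integer. Our data will be independent of $x_2$ and $2\pi/n$-periodic in $x_1$. By uniqueness, the solution has the same symmetries. We rescale by
$$
x=nx_1,\quad r'=nr,\quad t'=n^2t,\quad\eta'=n\eta,\quad u=\frac{v_1}n,\quad w'=\frac wn,\quad p=\frac{fv_2}{n^3},
$$
and drop the primes. Thus $p$ is the Coriolis force in the $x$-direction. From now on
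$$
\Omega(t)=\{(x,r)\in\bT\times\bR:\ -D<r<\eta(t,x)\},\qquad D=nh,
$$
and $\nabla=(\partial_x,\partial_r)$. The subscripts $t,x,r$ denote partial derivatives. With $L=\partial_t+u\partial_x+w\partial_r-\partial_x^2-\partial_r^2$, the equations read
\begin{equation}\label{scaled}
Lu=p-\gamma_n\eta_x,\qquad Lp=-\mu u,\qquad w=-\int_{-D}^ru_x,\qquad\eta_t+u_s\eta_x=w_s,
\end{equation}
where $\gamma_n=\gamma n^{-3}$ and $\mu=f^2n^{-4}$. Both $u$ and $p$ satisfy
\begin{equation}\label{bc}
\varphi=0\ \text{ at }r=-D,\qquad\varphi_r=\eta_x\varphi_x\ \text{ at }r=\eta.
\end{equation}
Corollary~\ref{cor:omega} takes the form
\begin{equation}\label{omega1d}
(\partial_t-\partial_x^2)w_s=\partial_t(u_s\eta_x)+\partial_x^2\int_{-D}^\eta u^2\,dr+\partial_x\Big[\gamma_n(\eta+D)\eta_x+u_r|_{r=-D}-\int_{-D}^\eta p\,dr\Big].
\end{equation}

We express all sizes in terms of $K=D^{4/11}$, which will be the height of the ridges:
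\begin{equation}\label{param}
\begin{gathered}
D=K^{11/4},\qquad a=K/D=K^{-7/4},\qquad\varepsilon=K^{-15/8},\qquad F=\varepsilon^2=K^{-15/4},\\
\gamma_n=\gamma h^3K^{-33/4},\qquad\mu=f^2h^4K^{-11},\qquad T_1=2\log K,\qquad T_2=\sqrt{2\pi}/\varepsilon .
\end{gathered}
\end{equation}
Fix $b\in C_c^\infty((-1,-\frac12))$ with $\int b=-1$, and put
$$
U=ae^{-t}\sin x\ b(r/D),\qquad W=-\int_{-D}^rU_x,\qquad\zeta=K(1-e^{-t})\cos x .
$$
For $r\ge-D/2$ we have $U=0$ and $W=Ke^{-t}\cos x=\zeta_t$.

Let $\theta\in(0,1)$ be a small absolute constant, to be fixed at the end. Let $\Pi:\bR\to[0,1]$ be smooth, with $\Pi=0$ on $(-\infty,-2\theta]$ and $\Pi=1$ on $[-\theta,\infty)$. The initial data are
\begin{equation}\label{data}
\eta(0)=0,\qquad u(0)=U(0),\qquad p(0)=F\,\Pi(r/K).
\end{equation}
For large $n$ the velocity vanishes near the bottom and is constant near the top. Hence the datum is smooth and admissible.

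Constants in $\lesssim$, $O(\cdot)$ and $o(\cdot)$ may depend on $\alpha,h,\gamma,f,b,\theta,\Pi$, but not on $n$. We always assume that $n$ is sufficiently large.

\subsection{A priori estimates}

\begin{proposition}\label{prop:steep}
Suppose that the classical solution with datum \eqref{data} exists on $[0,T_1]$. Then, on this interval,
$$
|\eta-\zeta|\le K^{2/3},\qquad|u-U|\lesssim a^2\log K,\qquad|w-W|\lesssim K^{1/2}.
$$
\end{proposition}

\begin{proof}
Put $\tilde\eta=\eta-\zeta$, $\tilde u=u-U$ and $\sigma=\min\{\alpha/2,1/40\}$. With norms taken over $0\le t\le T$, let
$$
N(T)=K^{-2/3}\big(\|\tilde\eta\|_{2+\sigma}+\|\tilde\eta_{xt}\|_\sigma\big)+K^{9/4}\|\tilde u\|_{1+\sigma}.
$$
The functions $\tilde\eta$, $\tilde\eta_t$ and $\tilde u$ vanish at $t=0$. Since $\sigma<\alpha$, the function $N$ is continuous and $N(0+)=0$. We assume that $N(T)\le1$ for some $T\le T_1$, and we prove that $N(T)=o(1)$ uniformly in $T$. By continuity, $N(T_1)\le1$ follows, and the asserted bounds are obtained along the way.

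\medskip\noindent
{\bf Step 1:} First consequences. We have $\|\eta\|_{2+\sigma}\lesssim K$ and $|\eta|\le2K$. In particular $U$ vanishes near the free surface, so $\tilde u$ satisfies \eqref{bc} and $u_s=\tilde u_s$. The fluid region is a subgraph and $\eta$ has Lipschitz constant $O(K)$. Hence, for any $\varphi$,
\begin{equation}\label{elem}
\Big\|\int_{-D}^r\varphi\Big\|_\sigma+\Big\|\int_{-D}^\eta\varphi\Big\|_\sigma\lesssim D\|\varphi\|_\sigma,\qquad\|\varphi_s\|_\sigma\lesssim K^\sigma\|\varphi\|_\sigma .
\end{equation}
It follows that
\begin{equation}\label{drift}
\|u\|_{1+\sigma}\lesssim a,\qquad\|w-W\|_\sigma\lesssim DK^{-9/4}=K^{1/2},\qquad\|w\|_\sigma\lesssim K.
\end{equation}

\noindent
{\bf Step 2:} Linear estimates in the steep domain. Let $\varphi\in\cC^{2+\sigma}$ satisfy \eqref{bc}, and put
$$
\cM(\varphi)=\|\varphi\|_\infty+\|\varphi(0)\|_{C^{2+\sigma}}+\|L\varphi\|_\sigma .
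$$
We claim that
\begin{gather}
\|\varphi\|_{k+\sigma}\lesssim K^{k+\sigma}\cM(\varphi),\qquad k=0,1,2,\label{lin1}\\
\|\varphi_s\|_{2+\sigma}\lesssim K^{10/3+2\sigma}\cM(\varphi),\qquad\|\zeta_x\varphi_s\|_{2+\sigma}\lesssim K^{4+2\sigma}\cM(\varphi).\label{lin2}
\end{gather}
Fix a point $(t_0,x_0,r_0)$ of the closed fluid region and let $\beta=\eta_x(t_0,x_0)$. Introduce coordinates $(\tau,y,z)$ by
$$
t=t_0+\ell^2\tau,\qquad x=x_0+\ell y,\qquad r=r_0+W_0\ell^2\tau+\ell z .
$$
We use two choices of $\ell$ and $W_0$:
\begin{itemize}
\item[(I)] $\ell=K^{-1}$ and $W_0=0$, at any point;
\item[(II)] $\ell=K^{-1/2}$ and $W_0=Ke^{-t_0}\cos x_0$, at points of the free surface with $|\beta|\ge K^{2/3}$.
\end{itemize}
In these coordinates $\ell^2L$ is the heat operator with drift $(\ell u,\ell(w-W_0))$. This drift is bounded in $\cC^\sigma$ on the unit cylinder. In case (I) this is immediate from \eqref{drift}. In case (II) the change of coordinates has bounded Lipschitz constant, so $\ell(w-W)$ is bounded in $\cC^\sigma$ by \eqref{drift}. The remaining part $\ell(W-W_0)$ vanishes at the origin and has derivatives $O(\ell^2K)=O(1)$.

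The free surface becomes a graph $z=\hat\eta(\tau,y)$. Since $\|\eta\|_{2+\sigma}\lesssim K$, on the unit cylinder we have, in both cases,
\begin{equation}\label{etahat}
\|\hat\eta-\hat\eta(0,0)-\beta y\|_{2+\sigma}\lesssim\ell K\le1+|\beta| .
\end{equation}
Thus $G=(z-\hat\eta)/\sqrt{1+\beta^2}$ satisfies the assumptions of Proposition~\ref{prop:local-Schauder} uniformly in $K$. Near the bottom we take $G=-(r+D)/\ell$ instead. We conclude that, in the coordinates $(\tau,y,z)$,
\begin{equation}\label{scaledS}
\|\varphi\|_{2+\sigma}\lesssim\cM(\varphi)\quad\text{on the fluid part of a cylinder of fixed radius about the origin.}
\end{equation}
Undoing the scaling (I) gives \eqref{lin1}. Here H\"older quotients of points at distance $\gtrsim K^{-1}$ are estimated by the supremum norms.

For \eqref{lin2}, let the point lie on the free surface. If $|\beta|<K^{2/3}$, use (I) and put $S=K^{2/3}$. Otherwise use (II) and put $S=K$. Let $\lambda=\ell/S$, so that $\lambda=K^{-5/3}$ or $\lambda=K^{-3/2}$, respectively. By \eqref{etahat}, $\|\hat\eta\|_{2+\sigma}\lesssim S$. Hence the map
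$$
(\tau,y)\mapsto\big(\tau/S^2,\ y/S,\ \hat\eta(\tau/S^2,y/S)\big)
$$
fixes the origin and is bounded in $\cC^{2+\sigma}$. By \eqref{scaledS}, the function $\varphi_s(t_0+\lambda^2\tau,x_0+\lambda y)$ has $\cC^{2+\sigma}$ norm $O(\cM(\varphi))$ on a cylinder of fixed radius. On the same cylinder $\zeta_x(t_0+\lambda^2\tau,x_0+\lambda y)$ has norm $O(S)$, because $|\zeta_x-\eta_x|\le K^{2/3}$. In both cases
$$
\lambda^{-2}\le K^{10/3},\qquad S\lambda^{-2}=K^4,\qquad\lambda^{-\sigma}\le K^{2\sigma}.
$$
Undoing the scaling gives \eqref{lin2}.

\medskip\noindent
{\bf Step 3:} The velocity. By \eqref{drift}, $\|Lp\|_\sigma\lesssim\mu a$. The maximum principle \eqref{max} gives $\|p\|_\infty\lesssim F$. Thus $\cM(p)\lesssim F$, and
\begin{equation}\label{p}
\|p\|_\sigma\lesssim K^\sigma F\le a^2,\qquad\|p\|_{1+\sigma}\lesssim K^{1+\sigma}F .
\end{equation}
Since $U_t=U_{xx}$, we have
$$
L\tilde u=p-\gamma_n\eta_x-uU_x-wU_r+U_{rr}.
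$$
Each term on the right is $O(a^2)$ in $\cC^\sigma$. For $wU_r$ this follows from $K\cdot a/D=a^2$. The maximum principle now gives
\begin{equation}\label{Mu}
\|\tilde u\|_\infty\le\cM(\tilde u)\lesssim a^2\log K=K^{-7/2}\log K .
\end{equation}
By Step 2 and $\sigma\le1/40$,
\begin{equation}\label{u}
\|\tilde u\|_{1+\sigma}=o(K^{-9/4}),\quad\|u\|_{2+\sigma}\lesssim K^{-1},\quad\|u_s\|_{2+\sigma}\lesssim K^{-1/10},\quad\|\zeta_xu_s\|_{2+\sigma}\lesssim K^{3/5}.
\end{equation}

\noindent
{\bf Step 4:} The vertical velocity of the surface. We estimate the right-hand side of \eqref{omega1d} in $\cC^\sigma$. By \eqref{u} and $N(T)\le1$, the term
$$
\partial_t(u_s\eta_x)=\partial_t(u_s\zeta_x)+\tilde\eta_x\,\partial_tu_s+u_s\tilde\eta_{xt}
$$
has norm $O(K^{3/5})$. Next,
$$
\partial_x^2\int_{-D}^\eta u^2\,dr=\int_{-D}^\eta(u^2)_{xx}\,dr+4\eta_x(uu_x)_s+2\eta_x^2(uu_r)_s+\eta_{xx}(u^2)_s .
$$
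By \eqref{elem}, \eqref{drift} and \eqref{u}, this has norm $O(DaK^{-1}+K^{2+\sigma}a^2)=O(1)$. By \eqref{p}, the term $\partial_x\int_{-D}^\eta p\,dr=\int_{-D}^\eta p_x\,dr+\eta_xp_s$ has norm $O(DK^{1+\sigma}F)=O(K^\sigma)$. The gravity term has norm $O(\gamma_nDK)$, and the bottom term has norm $O(K^{-1})$.

The function $\zeta_t$ solves the homogeneous heat equation, and $\zeta_t(0)=w_s(0)$. The maximum principle and the interior case of Proposition~\ref{prop:local-Schauder} therefore yield
\begin{equation}\label{ws}
\|w_s-\zeta_t\|_{2+\sigma}\lesssim K^{3/5}\log K .
\end{equation}

\noindent
{\bf Step 5:} The surface. By \eqref{scaled},
$$
\tilde\eta_t+u_s\tilde\eta_x=R:=(w_s-\zeta_t)-\zeta_xu_s,\qquad\tilde\eta(0)=0 .
$$
By \eqref{u} and \eqref{ws}, we have $\|R\|_{2+\sigma}\lesssim K^{3/5}\log K$ and $T_1\|u_s\|_{2+\sigma}\le1$. The flow of $u_s$ and its inverse are thus bounded in $C^{2+\sigma}$. Integrating along characteristics, and then using the equation, we obtain
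$$
\sup_{t\le T}\big(\|\tilde\eta(t)\|_{C^{2+\sigma}}+\|\tilde\eta_t(t)\|_{C^{1+\sigma}}\big)\lesssim K^{3/5}\log^2K .
$$
Interpolation between these two bounds controls the $\sigma$-H\"older seminorm of $\tilde\eta_{xx}$ in time. Using $\tilde\eta_t=R-u_s\tilde\eta_x$ once more, we get
$$
\|\tilde\eta\|_{2+\sigma}+\|\tilde\eta_{xt}\|_\sigma\lesssim K^{3/5}\log^2K=o(K^{2/3}).
$$
Together with the first bound in \eqref{u}, this shows that $N(T)=o(1)$. The proposition follows from $N(T_1)\le1$, \eqref{drift} and \eqref{Mu}.
\end{proof}

\subsection{Breakdown}
After time $T_1$ we use no information on the regularity of the surface. We write $\|\cdot\|$ for the norm of $L_2(\Omega(t))$.

\begin{theorem}\label{thm:break}
There is an absolute constant $\theta\in(0,1)$ such that, for all large $n$, the classical solution with datum \eqref{data} does not exist on $[0,T_2]$. In the original variables, $T_+\le T_2/n^2\lesssim n^{-29/22}$.
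\end{theorem}

\begin{proof}
Suppose that the solution exists on $[0,T_2]$. The constants $C_1,C_2,C_3$ below are absolute; in particular they do not depend on $\theta$.

\medskip\noindent
{\bf Step 1:} Energy and vertical displacement. Put $E=\|u\|^2+\gamma_n\int_\bT\eta^2$. By \eqref{transport} and \eqref{scaled},
\begin{equation}\label{energy}
\frac12\frac{dE}{dt}+\|\nabla u\|^2=\int_{\Omega}pu,\qquad\frac12\frac d{dt}\|p\|^2+\|\nabla p\|^2=-\mu\int_{\Omega}pu .
\end{equation}
Add $\mu$ times the first identity to the second. Since $\|p(0)\|^2\le4\pi\theta F^2K$ and $\mu E(0)\lesssim\mu a^2D=o(F^2K)$, we find
\begin{equation}\label{Ep}
\|p(t)\|^2+\int_0^t\|\nabla p\|^2\le16\,\theta F^2K,\qquad0\le t\le T_2 .
\end{equation}
Since $e^{-T_1}\le a$, Proposition~\ref{prop:steep} gives
\begin{equation}\label{T1}
|u(T_1)|\lesssim a^2\log K=o(\varepsilon),\qquad\eta(T_1)=K\cos x+O(K^{2/3}).
\end{equation}
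Hence $E(T_1)\lesssim Da^4\log^2K+\gamma_nK^2=o(\varepsilon^2K)$. The first identity in \eqref{energy} implies $E(t)^{1/2}\le E(T_1)^{1/2}+\int_{T_1}^t\|p\|$. As $FT_2=\sqrt{2\pi}\,\varepsilon$, we conclude that
\begin{equation}\label{Eu}
E(t)+\int_{T_1}^t\|\nabla u\|^2\le C_1\theta\,\varepsilon^2K,\qquad T_1\le t\le T_2 .
\end{equation}
Let $w_*(t)$ be the $L_2(\bT)$ norm of $x\mapsto\sup\{|w(t,x,r)|:\ -D<r<\min(\eta,2K)\}$. By the Cauchy--Schwarz inequality, $w_*\lesssim D^{1/2}\|u_x\|$. Therefore
\begin{equation}\label{fall}
\int_{T_1}^{T_2}w_*\,dt\lesssim(DT_2\varepsilon^2K)^{1/2}\lesssim K^{15/16},\qquad\text{and also}\qquad T_2^{1/2}\lesssim K^{15/16}.
\end{equation}
Thus both vertical transport and vertical diffusion act over distances much smaller than the height $K$ of the ridges.

\medskip\noindent
{\bf Step 2:} The force on the crests. For $d>0$ let $\Psi_d(y)=\sqrt{y^2+d^2}-d$. Then
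\begin{equation}\label{Psi}
0\le\Psi_d(y)\le|y|\le\Psi_d(y)+\sqrt{2d\,\Psi_d(y)},\qquad|\Psi_d'|\le1,\qquad0\le\Psi_d''\le1/d .
\end{equation}
Let $\varphi$ satisfy the condition in \eqref{bc} at the free surface, and let $\chi=\chi(t,r)\ge0$ vanish near the bottom. By \eqref{transport}, with $\Psi=\Psi_d(\varphi)$,
\begin{equation}\label{entropy}
\frac d{dt}\int_\Omega\chi\Psi+\int_\Omega\chi\Psi''|\nabla\varphi|^2=\int_\Omega(\chi_t+w\chi_r)\Psi-\int_\Omega\chi_r\Psi'\varphi_r+\int_\Omega\chi\Psi'L\varphi .
\end{equation}

We first apply \eqref{entropy} on $[0,T_2]$ with $\varphi=p-F$, $d=F$ and
$$
\chi=\chi_0\big(r/K-1+e^{-t}\big).
$$
Here $\chi_0$ is smooth and nondecreasing, equal to $0$ on $(-\infty,-\theta]$ and to $1$ on $[-\theta/2,\infty)$. By \eqref{data}, $\chi\Psi=0$ at $t=0$.

We have $\chi_t+w\chi_r=(w-Ke^{-t})\chi_r$ and $0\le\chi_r\lesssim K^{-1}$. The support of $\chi_r$ lies in $\{|r|\le K\}$. By \eqref{Ep}, the $L_2$ norm of $\Psi$ on this strip is $O(FK^{1/2})$. On the strip, $w-Ke^{-t}\le w-W\lesssim K^{1/2}$ for $t\le T_1$, and $w-Ke^{-t}\le|w|$ for $t\ge T_1$. The time integral of the first term on the right of \eqref{entropy} is therefore bounded above by
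$$
CF\Big(K^{1/2}T_1+\int_{T_1}^{T_2}w_*\Big)\lesssim FK^{15/16}.
$$
By \eqref{Ep}, the second term contributes $O\big(K^{-1/2}\int_0^{T_2}\|p_r\|\big)=O(FT_2^{1/2})$. Proposition~\ref{prop:steep} and \eqref{Eu} give $\|u\|\le1$ on $[0,T_2]$, and $|\Omega(t)|=2\pi D$. So the third term contributes $O(\mu D^{1/2}T_2)=o(F)$. Altogether $\int_\Omega\chi\Psi\lesssim FK^{15/16}$, and \eqref{Psi} yields
\begin{equation}\label{crest-p}
\sup_{t\le T_2}\int_{\Omega(t)\cap\{1-\theta/2\,\le\,r/K\,\le\,2\}}|p-F|=o(FK).
\end{equation}

\noindent
{\bf Step 3:} The velocity of the crests. Now apply \eqref{entropy} on $[T_1,T_2]$ with $\varphi=u-Ft$, $d=\varepsilon$ and $\chi=\chi_1(r/K)$. Here $\chi_1$ is a cut-off supported in $[1-\theta/2,2]$ and equal to $1$ on $[1-\theta/4,1]$. All cut-offs are smooth with values in $[0,1]$. By \eqref{T1} and $FT_1=o(\varepsilon)$, we have $\int_\Omega\chi\Psi=o(\varepsilon K)$ at time $T_1$.

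By \eqref{Eu}, the $L_2$ norm of $\Psi$ on the support of $\chi$ is $O(\varepsilon K^{1/2})$. The first two terms on the right of \eqref{entropy} are thus $O(\varepsilon w_*+K^{-1/2}\|u_r\|)$. By \eqref{Eu} and \eqref{fall}, their time integral is $O(\varepsilon K^{15/16})$.

In the third term, $L\varphi=(p-F)-\gamma_n\eta_x$. By \eqref{crest-p}, the first summand contributes $o(FKT_2)=o(\varepsilon K)$. For the second, write $\eta_x=\partial_x(\eta-r)$ and integrate by parts. There is no boundary term, since $\eta-r$ vanishes on the free surface. As $0\le\eta-r\le\eta$ on the fluid part of the support of $\chi$,
$$
-\gamma_n\int_\Omega\chi\Psi'\eta_x=\gamma_n\int_\Omega\chi\,(\eta-r)\Psi''\varphi_x\le\int_\Omega\chi\Psi''\varphi_x^2+\frac{\gamma_n^2K}{\varepsilon}\int_\bT\eta^2 .
$$
The first term on the right is absorbed in \eqref{entropy}. By \eqref{Eu}, the time integral of the second is $O(\gamma_nK^2)=o(\varepsilon K)$. Hence $\int_\Omega\chi\Psi=o(\varepsilon K)$, and by \eqref{Psi},
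\begin{equation}\label{crest-u}
\sup_{T_1\le t\le T_2}\int_{\Omega(t)\cap\{1-\theta/4\,\le\,r/K\,\le\,1\}}|u-Ft|=o(\varepsilon K).
\end{equation}

\noindent
{\bf Step 4:} The crests move by half a period. Let $\psi$ be a cut-off on $\bT$, supported in $|x|\le1$ and equal to $1$ for $|x|\le1/2$. Let $\chi_2$ be a cut-off supported in $[1-\theta/4,1]$ and equal to $1$ on $[1-\theta/6,1-\theta/12]$. Put
$$
I(t)=\int_{\Omega(t)}\psi\big(x-Ft^2/2\big)\,\chi_2(r/K).
$$
For $|x|\le\theta^{1/2}/3$ we have $\cos x\ge1-\theta/18$. By \eqref{T1}, $\eta(T_1,x)\ge(1-\theta/12)K$ for these $x$. Since $FT_1^2\to0$, it follows that $I(T_1)\ge\theta^{3/2}K/18$. By \eqref{transport}, \eqref{crest-u} and \eqref{fall},
$$
|I(T_2)-I(T_1)|\le o(\varepsilon KT_2)+C\int_{T_1}^{T_2}w_*=o(K).
$$
Note that $FT_2^2/2=\pi$, and consider the set
$$
A=\{x\in\bT:\ |x-\pi|\le1,\ \eta(T_2,x)\ge(1-\theta/4)K\}.
$$
Then $I(T_2)\le|A|\,\theta K/4$. For large $n$ we deduce that
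\begin{equation}\label{A}
|A|\ge\theta^{1/2}/5 .
\end{equation}

\noindent
{\bf Step 5:} There is too little water below the crests. Fix cut-offs $\psi_1,\chi_3$ independent of $\theta$. We take $\psi_1$ supported in $|x-\pi|\le3/2$ and equal to $1$ for $|x-\pi|\le1$. We take $\chi_3$ supported in $[1/8,3/4]$ and equal to $1$ on $[1/4,1/2]$. Put
$$
m(t)=\int_{\Omega(t)}\psi_1(x)^2\chi_3(r/K),\qquad m_*=\max_{[T_1,T_2]}m .
$$
On the support of $\psi_1$ we have $\cos x<0$, so $m(T_1)=0$ by \eqref{T1}. By \eqref{transport},
$$
m'\le C_2\big(m^{1/2}\|u\|+w_*\big).
$$
Integrating and using \eqref{Eu} and \eqref{fall}, we get $m_*\le C_2(2\pi C_1\theta K\,m_*)^{1/2}+o(K)$. Hence
$$
m(T_2)\le C_3\theta K+o(K).
$$
On the other hand, $\Omega(T_2)$ is a subgraph, so it contains $A\times[K/4,K/2]$. By \eqref{A},
$$
m(T_2)\ge\theta^{1/2}K/20 .
$$
Fix $\theta\in(0,1)$ with $C_3\theta<\theta^{1/2}/20$. For large $n$ the last two bounds contradict each other.
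\end{proof}

\appendix
\section{Some results on linear parabolic equations}\label{S:app}

The first statement follows from \cite[Theorems IV.5.1--IV.5.3]{LSU68} by localization. In a local frame the principal parts of the operator and of the boundary conditions are scalar, and the two boundary components are disjoint.

\begin{proposition}\label{prop:global-Schauder}
Let $\eta_0\in C^{2+\alpha}(\Sigma)$ with $\eta_0>-h$, and let $T\le1$. Let $G_1\in\cC^\alpha$, $G_2\in\cC^{1+\alpha}$ and $v_0\in C^{2+\alpha}$. Assume that $v_0=\Delta_\sN v_0+G_1(0)=0$ on $\Sigma_b$ and $\partial_rv_0-\nabla_{\gd\eta_0}v_0=G_2(0)$ on $\Gamma(0)$. Then the problem
$$
(\partial_t-\Delta_\sN)v=G_1\ \text{in }\Omega(0),\quad v=0\ \text{on }\Sigma_b,\quad\partial_rv-\nabla_{\gd\eta_0}v=G_2\ \text{on }\Gamma(0),\quad v(0)=v_0
$$
has a unique solution $v\in\cC^{2+\alpha}$ on $[0,T]$, and
$$
\|v\|_{2+\alpha}\le C\big(\|G_1\|_\alpha+\|G_2\|_{1+\alpha}+\|v_0\|_{C^{2+\alpha}}\big).
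$$
The constant depends only on $\Sigma,h,\alpha$ and on bounds for $\|\eta_0\|_{C^{2+\alpha}}$ and $(\eta_0+h)^{-1}$. The same holds for $\partial_t-\Delta_B$ on $\Sigma$, without boundary or compatibility conditions.
\end{proposition}

The second statement is the local Schauder estimate \cite[Theorem IV.10.1]{LSU68}, applied after the boundary has been flattened by taking $G$ as a coordinate; see also \cite[Chapter IV]{Lie96}. Let $t_-\le0\le t_+$, and put $Q_c=\{(t,y):\ t_-\le t\le t_+,\ |t|\le c^2,\ |y|\le c\}$.

\begin{proposition}\label{prop:local-Schauder}
Let $\sigma\in(0,1)$ and $\Lambda\ge1$. Suppose that $\|G-G(0,0)\|_{2+\sigma}\le\Lambda$ on $Q_1$ and $|\nabla G(0,0)|=1$. Put $Q_c^-=Q_c\cap\{G\le0\}$, and let $B$ be a vector field with $\|B\|_\sigma\le\Lambda$ on $Q_1^-$. Let $\varphi\in\cC^{2+\sigma}(Q_1^-)$ satisfy either $\varphi=0$ on $\{G=0\}$ or $\nabla G\cdot\nabla\varphi=0$ on $\{G=0\}$. Then
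$$
\|\varphi\|_{2+\sigma;\,Q_c^-}\le C\big(\|\varphi\|_{\infty;\,Q_1^-}+\|\varphi_t+B\cdot\nabla\varphi-\Delta\varphi\|_{\sigma;\,Q_1^-}+\|\varphi(t_-)\|_{C^{2+\sigma}}\big).
$$
The constants $c,C>0$ depend only on $\Lambda$, $\sigma$ and the dimension. The last term is omitted if $t_-\le-1$. The case in which $\{G=0\}$ is empty is the interior estimate.
\end{proposition}

Finally, in the setting of Section~\ref{S:flat}, every $\varphi\in\cC^{2+\sigma}$ that satisfies \eqref{bc} obeys the maximum principle
\begin{equation}\label{max}
\|\varphi(t)\|_\infty\le\|\varphi(0)\|_\infty+\int_0^t\|L\varphi(t')\|_\infty\,dt' .
\end{equation}
Indeed, \eqref{transport} applied to $\varphi^{2k}$ gives this inequality for the norm of $L_{2k}(\Omega(t))$, and we let $k\to\infty$.

\end{document}
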